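# A Lower Limit on the Baryon Number Penetrability of a Quark-Hadron Phase Boundary

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a parameter-free lower limit on the probability $\Sigma_h$ that a nucleon incident on a quark-hadron phase boundary is absorbed by the plasma. The limit holds in quantum mechanical models in which the energy of the quarks and flux tubes never decreases when they are displaced toward the hadron phase. It is independent of the width of the boundary, the nucleon wave function, and the number of reaction channels. For temperatures $T\ge 94$ MeV the thermal average satisfies $\langle\Sigma_h\rangle\ge 0.45$. If reflection is elastic the limit is $0.73$, and the elastic bound is the best possible. Earlier flux tube calculations gave values between $10^{-3}$ and $0.1$. We also treat a repulsive barrier in front of the boundary and discuss the assumptions.

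## 1. Introduction

A first order confinement transition in the early universe would separate regions of quark-gluon plasma from regions of hadron gas. Baryon number left behind in the shrinking plasma regions could give rise to inhomogeneities or to quark nuggets [1,2,3]. Lattice calculations have shown that the QCD transition is a crossover at physical quark masses and small chemical potentials [4]. A first order transition remains of interest for large lepton asymmetries [5], for six light flavors, and for confining dark sectors [6].

The rate at which baryon number crosses the phase boundary is fixed, through detailed balance, by the baryon number penetrability $\Sigma_h$ [3]. This is the probability that a baryon arriving from the hadron side gives up its baryon number to the plasma. A small thermal average $\langle\Sigma_h\rangle$ favors very large inhomogeneities [7].

Calculations of this quantity have relied on chromoelectric flux tubes. Sumiyoshi *et al.* [8] found $\langle\Sigma_h\rangle\sim10^{-3}$. Jedamzik and Fuller [9] distinguished three ways for a baryon to leave the plasma:

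- **(I)** the flux tube behind a fast quark breaks by double pair creation;
- **(II)** a fast quark drags two others with it;
- **(III)** three quarks cross together.

They computed the first and obtained $0.01$–$0.1$ as a lower limit. They left the other two open, and argued from an analogy with nucleon-nucleon scattering that the total might be near unity. Patra, Menon and Singh [10] reexamined mechanism (I) and found $10^{-3}$–$10^{-2}$. In a hydrodynamic study, Rezzolla [11] treated the transmission of the boundary as a free parameter for want of a reliable value. We know of no later calculation which improves on these.

In the present paper we follow the incoming nucleon. Its dissociation is the time reverse of mechanisms (II) and (III). We do not attempt to solve this many-body scattering problem. We use the fact that a confining boundary pulls quarks and flux tubes toward the plasma, and show that this alone limits reflection. The result holds for a boundary of finite width, is fully quantum mechanical, and contains no flux tube parameters. It thus addresses four of the five uncertainties listed in [9]. The fifth, interaction with the thermal medium, remains.

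Several ingredients are known. Visser [12] proved, for a structureless particle, that a monotonic potential reflects no more than the sharp step of the same height. His proof needs a real local wave number, which a confined system with infinitely many closed channels does not have. Monotonic Heisenberg observables are a standard tool of scattering theory [13]. The momentum transferred to a scatterer has been studied as an operator in optics [14], and positivity of null energy constrains transmission at conformal interfaces [15]. What we add is a bound on reflection for an arbitrary composite system, which may break up or radiate, and its application to baryon transport.

Section 2 contains the bound and its thermal average. Section 3 deals with boundaries which are not purely attractive. Conclusions are given in Section 4.

## 2. Reflection of a Baryon in Flux Tube Models

Consider a static plane boundary, with the plasma at $z\to-\infty$ and the hadron phase at $z\to+\infty$. As in [9], we take the dynamics to be invariant under boosts along the boundary. We work in the frame where the total parallel momentum vanishes. Let $H$ be the Hamiltonian for states of baryon number one, and let $P$ be the total momentum in the $z$-direction.

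A nucleon of mass $m=939$ MeV arrives with normal momentum $-k$ and energy $\epsilon$, where
$$k=m\sinh y,\qquad \epsilon=m\cosh y. \tag{1}$$
We denote by $R$ the probability that the final state contains a baryon receding into the hadron phase, so that $\Sigma_h=1-R$.

We make three assumptions.

**(a)** A rigid displacement of all constituents toward the hadron phase does not lower the energy:
$$H_s\equiv e^{isP}He^{-isP}\ \ge\ H\qquad (s\ge0). \tag{2}$$
We take $H_s$ to be differentiable in $s$. A discontinuous boundary is understood as a limit of smooth ones.

**(b)** For some $M$ with $0\le M\le m$,
$$H\ge (P^2+M^2)^{1/2}. \tag{3}$$
The choice $M=0$ only excludes tachyonic states and states of negative energy.

**(c)** Incoming nucleons and outgoing baryons are described by ordinary scattering states. An outgoing baryon is a free particle of mass at least $m$. Its energy and momentum add to those of whatever else is produced, and the energy of that remainder is at least the magnitude of its momentum.

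Operator inequalities are meant as inequalities between expectation values in all states. We will use the standard facts that $A\ge B\ge0$ implies $A^{1/2}\ge B^{1/2}$, and that $A\ge B>0$ implies $A^{-1}\le B^{-1}$ [16].

### 2a. Models Which Satisfy the Assumptions

Take the relativistic flux tube Hamiltonian for three quarks [17], and let the string tension and the quark mass depend on position:
$$H=\sum_i\bigl({\bf p}_i^2+m_q^2(z_i)\bigr)^{1/2}+\min_Y\int_Y\sigma(z)\,dl. \tag{4}$$
The minimum is over string networks $Y$ which join the quarks. The functions $\sigma(z)\ge0$ and $m_q(z)\ge0$ are nondecreasing and otherwise arbitrary, and $\sigma$ vanishes in the plasma. Suppose that $\sigma$ is a step function and only one quark is outside the plasma. The string energy is then $\sigma$ times the distance of that quark from the boundary, which is the potential used in [9].

To check (a), take the optimal network for the displaced quarks and shift it back. It joins the undisplaced quarks and costs no more than it did before the shift. Hence the string energy is nondecreasing in $s$. So is each operator ${\bf p}_i^2+m_q^2(z_i+s)$, and therefore its square root. Assumption (b) holds with $M=3m_q(-\infty)$, by the triangle inequality.

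Sectors with additional quark pairs or gluons can be included in the same way. A translation invariant interaction, such as a pair creation vertex or a spin force, cancels in $H_s-H$ whatever its strength. Since (a) implies $H\ge H_{s=-\infty}$, assumption (b) need only be checked in the uniform plasma.

Instantaneous potentials reproduce the dispersion relation (1) only approximately. It is exact in light-front models [18] with the longitudinal direction chosen along the boundary. There
$$H^2=P^2+\sum_i\frac{{\boldsymbol\kappa}_i^2+m_q^2(z_i)}{\xi_i}+U, \tag{5}$$
with momentum fractions $\xi_i$ and relative transverse momenta ${\boldsymbol\kappa}_i$. Let the confining term $U\ge0$ be nondecreasing under a common displacement of the quarks. Then $H_s^2\ge H^2\ge P^2$, and square roots give (a) and (b). The argument below is unchanged if $H^2$ generates the motion.

### 2b. The Bound

Let $q=(\epsilon^2-M^2)^{1/2}$. Suppose that every final state with a reflected baryon has total normal momentum at least $p_0$, where $p_0>-q$. We will show that
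$$\boxed{\,R\ \le\ \frac{q-k}{q+k}\cdot\frac{q-p_0}{q+p_0}\,} \tag{6}$$
for any spin and isospin of the nucleon. The derivation has four steps.

**(i) The momentum decreases.** Let $\Pi$ project onto energies below some large $\Lambda$. We work in the range of $\Pi$ and define
$$P(t)=\Pi\,e^{iHt}Pe^{-iHt}\,\Pi .$$
Equation (3) gives $\pm P\le H$, so $\|P(t)\|\le\Lambda$. Equation (2) gives
$$i[H,P]=-\frac{dH_s}{ds}\Big|_{s=0}\le0 ,$$
so $P(t)$ is nonincreasing. A bounded monotonic family of self-adjoint operators has strong limits. The operators $P_{\rm in}=P(-\infty)$ and $P_{\rm out}=P(+\infty)$ therefore exist, and
$$P_{\rm out}\le P_{\rm in}. \tag{7}$$
Both commute with $H$, because $e^{iH\tau}P(t)e^{-iH\tau}=P(t+\tau)$ has the same limits as $P(t)$. On scattering states they are the initial and final total momenta.

**(ii) The asymptotic momenta are limited by the energy.** For $|u|\le1$, equation (3) implies
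$$H\ge uP+M(1-u^2)^{1/2}.$$
This inequality is linear in $P$, so it holds for $P(t)$ and for both limits. Each limit commutes with $H$, and we may maximize over $u$ on their joint spectrum. With $Q=(H^2-M^2)^{1/2}$ the result is
$$-Q\le P_{\rm in}\le Q,\qquad -Q\le P_{\rm out}\le Q. \tag{8}$$

**(iii) Inversion.** For $\delta>0$, equations (7) and (8) give
$$Q+\delta-P_{\rm out}\ \ge\ Q+\delta-P_{\rm in}\ \ge\ \delta .$$
Taking inverses reverses the first inequality. We then multiply on the left and right by $(2Q+\delta)^{1/2}$, which commutes with both momenta, and subtract the identity. This yields
$$\frac{Q+P_{\rm out}}{Q+\delta-P_{\rm out}}\ \le\ \frac{Q+P_{\rm in}}{Q+\delta-P_{\rm in}}. \tag{9}$$
We have not assumed that $P_{\rm in}$ and $P_{\rm out}$ commute with each other.

**(iv) The incident nucleon.** Take the expectation value of (9) in an incoming nucleon wave packet. On this state $P_{\rm in}=-k$, regarded as a function of the energy.

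Let $\Pi_R$ project onto the states which contain a reflected baryon at late times. It commutes with $H$ and $P_{\rm out}$, and $P_{\rm out}\ge p_0$ on its range. The function $(q+p)/(q+\delta-p)$ is nonnegative and increasing for $|p|\le q$. Dropping the contribution of all other final states, we obtain
$$\Bigl\langle \Pi_R\,\frac{q+p_0}{q+\delta-p_0}\Bigr\rangle\ \le\ \Bigl\langle\frac{q-k}{q+\delta+k}\Bigr\rangle . \tag{10}$$
The packet may be arbitrarily narrow in energy. Letting $\delta\to0$ gives (6).

It remains to determine $p_0$. We set $M=0$, which is always allowed, so that $(q-k)/(q+k)=e^{-2y}$. There are three cases.

*Arbitrary final states.* The reflected baryon has energy at least $m$ and nonnegative normal momentum. The remainder has energy at most $\epsilon-m$, and hence momentum at least $-(\epsilon-m)$. With $p_0=m-\epsilon$ we find $R\le e^{-2y}(2\cosh y-1)$, or
$$\Sigma_h\ \ge\ S_1\equiv1-e^{-y}+e^{-2y}-e^{-3y}. \tag{11a}$$

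*Reflection which leaves nothing in the plasma.* The nucleon may be excited or may emit mesons, but all products recede into the hadron phase. Then $p_0=0$ and
$$\Sigma_h\ \ge\ S_2\equiv1-e^{-2y}. \tag{11b}$$

*Elastic reflection.* Here $p_0=k$ and
$$\Sigma_h\ \ge\ S_3\equiv1-e^{-4y}. \tag{11c}$$

For general $M$ the elastic bound reads $R\le(q-k)^2/(q+k)^2$. This is exactly the reflection probability for
$$H^2=P^2+M^2+(m^2-M^2)\,\theta(z),$$
which satisfies our assumptions. The elastic bound therefore cannot be improved. It extends Visser's result [12] to any number of open and closed channels on the plasma side. We do not know whether (11a) and (11b) are optimal.

One might have expected the rearrangement of a nucleon into free quarks to carry a small overlap factor. Equation (6) shows that, if the boundary is attractive, such a factor can only affect how the absorbed flux is divided among final states. A nucleon which is not absorbed has to be turned around, and no force points in that direction.

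In classical mechanics the conclusion is stronger. The momentum $P$ then decreases along every trajectory, and string breakings which conserve energy and momentum do not affect this. The final momentum is at most $-k$, while reflection requires at least $m-\epsilon>-k$. Thus $\Sigma_h=1$ classically, and all the reflection permitted by (11) is a wave effect.

### 2c. The Thermal Average

We weight nucleons by their flux in the rest frame of the gas, using Boltzmann statistics as in [9]. With $E=(\epsilon^2+p_\parallel^2)^{1/2}$, the flux is proportional to $(k/E)e^{-E/T}dk\,d^2p_\parallel$. Integration over $p_\parallel$ leaves $2\pi T e^{-\epsilon/T}\epsilon\,d\epsilon$. Setting $x=m/T$, we have
$$\langle S\rangle=\frac{x^2e^x}{1+x}\int_0^\infty dy\,\cosh y\,\sinh y\;e^{-x\cosh y}\,S(y). \tag{12}$$

Write $e^{-ny}=\cosh ny-\sinh ny$. The first term is a polynomial in $\cosh y$ and gives an elementary integral. The second gives modified Bessel functions $K_n=K_n(x)$:
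$$\int_0^\infty dy\,\cosh y\,\sinh y\,\sinh ny\;e^{-x\cosh y}=\tfrac14\,(K_{n+2}-K_{n-2}).$$
We find
$$\Bigl(1+\frac1x\Bigr)\langle S_1\rangle=\frac{xe^x}{4}\,(K_5-K_4+K_3-2K_1+K_0)-\frac6x-\frac{32}{x^2}-\frac{84}{x^3}-\frac{96}{x^4}, \tag{13a}$$
$$\Bigl(1+\frac1x\Bigr)\langle S_2\rangle=\frac{xe^x}{4}\,(K_4-K_0)-\frac4x-\frac{12}{x^2}-\frac{12}{x^3}, \tag{13b}$$
$$\Bigl(1+\frac1x\Bigr)\langle S_3\rangle=\frac{xe^x}{4}\,(K_6-K_2)-\frac{16}x-\frac{112}{x^2}-\frac{432}{x^3}-\frac{960}{x^4}-\frac{960}{x^5}. \tag{13c}$$

These can be evaluated from tables [19] and the recurrence $K_{n+1}=K_{n-1}+2nK_n/x$. At $x=10$, for example, $e^xK_0=0.3916319$ and $e^xK_1=0.4107666$. Equation (13a) then gives $\langle S_1\rangle=(1.5097-1.0136)/1.1=0.451$.

**Table 1.** Lower limits on $\langle\Sigma_h\rangle$, rounded down.

| $m/T$ | $T$ (MeV) | Arbitrary final states | Nothing left in the plasma | Elastic |
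|---|---|---|---|---|
| 10 | 93.9 | 0.45 | 0.52 | 0.73 |
| 8 | 117.4 | 0.48 | 0.55 | 0.77 |
| 6 | 156.5 | 0.51 | 0.60 | 0.81 |
| 5 | 187.8 | 0.54 | 0.64 | 0.83 |

Each $S_j$ increases with $y$. For $S_1$ this follows because $w-w^2+w^3$ increases with $w=e^{-y}$. Raising $T$ multiplies the weight in (12) by an increasing function of $y$, so the averages increase with $T$. We conclude that
$$0.45\le\langle\Sigma_h\rangle\le1\qquad{\rm for\ all}\quad T\ge94\ {\rm MeV}. \tag{14}$$

This limit lies above anything the earlier flux tube formulas can give. They average a baryon formation probability over quarks with $E\cos\theta>m$, or over a smaller set. Since
$$\int_0^{\pi/2}d\theta\,\sin\theta\cos\theta\int_{m/\cos\theta}^\infty dE\,E^2e^{-E/T}=T^2(m+T)\,e^{-m/T},$$
the excess flux of such quarks, for two flavors, is at most the excess nucleon flux. The resulting penetrability therefore cannot exceed the largest value of the formation probability. In [9] this is the double pair creation branching ratio, taken to be at most $1/3$. In [10] it is the maximum of $w^2e^{-w}/2$, which is $2e^{-2}\approx0.27$.

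The number of colors has not entered our derivation. For a heavy baryon, $x\gg1$, equation (12) gives $\langle S_1\rangle\to(2\pi T/m)^{1/2}$. Under assumptions (a)–(c), absorption of a dark baryon made of many quarks is thus suppressed at most by a square root of its mass.

Finally, consider a boundary which advances with a small velocity $v_w$, in the two-zone description of [3,7]. Let $\mu_Q$ and $\mu_H$ be the small baryon chemical potentials on its two sides. Let $f$ and $n$ be the excess nucleon flux and density in the hadron phase. Detailed balance gives a net current $\langle\Sigma_h\rangle f\,(\mu_Q-\mu_H)/\mu_H$, which in a steady state equals $v_wn$. Using $f/n=(1+x)/(2x^2e^xK_2)$, we obtain at $x=6$, to first order in $v_w$,
$$\frac{\mu_Q-\mu_H}{\mu_H}\le14\,v_w. \tag{15}$$
For $\langle\Sigma_h\rangle=10^{-3}$ the coefficient would be $7\times10^3$.

## 3. Boundaries Which Are Not Purely Attractive

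Assumption (a) is the essential physical input. We now examine two ways of relaxing it, and then list the uncertainties which remain.

### 3a. A Repulsive Core

Jedamzik and Fuller [9] considered a barrier modeled on the core of the nuclear force. They identified the penetrability with the probability of passing that barrier, leaving aside the subsequent dissociation. We can now bound the combined process.

Suppose that a spin and isospin independent barrier, with transmission amplitude $t$, acts on the intact nucleon. We assume that it lies outside the range of the evanescent waves generated at the boundary. We also assume that the boundary behind it satisfies (a)–(c) and reflects elastically.

The reflection matrix $r$ of the boundary acts on spin and isospin. By (11c) it obeys $\|r\|\le\rho\equiv e^{-2y}$. For an incident amplitude $A_0$ of unit norm, the amplitude $A$ which reaches the boundary satisfies
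$$A=tA_0+r_b\,rA ,$$
where $r_b$ is the reflection amplitude of the barrier and $|r_b|\le1$. Hence $\|A\|\ge|t|/(1+\rho)$. The absorbed flux is $\|A\|^2-\|rA\|^2\ge(1-\rho^2)\|A\|^2$, and so
$$\Sigma_h\ \ge\ |t|^2\,\frac{1-\rho}{1+\rho}=|t|^2\,\frac k\epsilon . \tag{16}$$
This is the usual argument for two scatterers in series (cf. [20]). Even with the least favorable interference, dissociation costs no more than a factor of the nucleon's normal velocity.

Let the barrier raise the nucleon mass to a single maximum $m+V_0$. For $k_0^2=\epsilon^2-(m+V_0)^2>0$, Visser's bound for a single extremum [12] states that
$$|t|^2\ge\frac{4k^2k_0^2}{(k^2+k_0^2)^2}.$$
The right side is at least $16/25$ when $k\ge k_1$, where $k_1^2=\tfrac43V_0(2m+V_0)$. Keeping only these nucleons and writing $\epsilon_1^2=m^2+k_1^2$, we find
$$\langle\Sigma_h\rangle\ \ge\ \frac{16}{25}\,\frac{k_1}{\epsilon_1}\,\frac{\epsilon_1+T}{m+T}\;e^{-(\epsilon_1-m)/T}. \tag{17}$$
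For the soft core $V_0=200$ MeV considered in [9] and $T=156.5$ MeV, this gives $\langle\Sigma_h\rangle\ge0.09$ for a barrier of any width.

### 3b. Forces of Either Sign

A Dirac mass term $\beta m_q(z)$ is not monotonic in the sense of (2), because $\beta$ has eigenvalues of both signs. In the light-front form (5) it replaces $m_q^2$ by $m_q^2\pm m_q'$. Assumption (a) is then still satisfied if $|m_q''|\le2m_qm_q'$. For a profile linear in $\tanh(z/L)$, it suffices that the quark mass in the plasma be at least $1/L$.

A weaker limit survives without (a), provided that the final momentum exists. Let $I=\langle P_{\rm out}\rangle+k$ be the mean impulse which the boundary delivers toward the hadron phase. The quantity $\epsilon+P_{\rm out}$ is nonnegative for all final states and is at least $m$ for reflected ones. Therefore
$$R\le e^{-y}+I/m. \tag{18}$$
If the impulse is nonpositive merely on thermal average, equation (12) gives
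$$\langle\Sigma_h\rangle\ \ge\ \frac{e^xK_2-x^{-1}-2x^{-2}}{1+x^{-1}}, \tag{19}$$
which exceeds $0.32$ for $T\ge94$ MeV.

An example is a point Dirac nucleon whose mass drops abruptly to zero. It has $R=e^{-2y}$ and $I=0$. It obeys (18) but violates (11c), which shows that the stronger bound does need assumption (a).

### 3c. Remaining Uncertainties

Our results are statements about a class of models and have not been derived from QCD. Assumption (a) holds for flux tubes with a monotonic tension profile. It would fail if the thermal quark masses were so large that three quarks in the plasma outweighed a nucleon. It would also fail for a repulsive layer inside the region where the nucleon dissociates, a case which Section 3a does not cover.

The thermal medium enters only through static profiles such as $\sigma(z)$ and $m_q(z)$. We have neglected collisions during the crossing and Pauli blocking of the final quarks. We have also omitted the reverse of mechanism (I), which requires antiquarks from the plasma. As in [9], we have counted nucleons only.

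## 4. Conclusions

We have bounded the reflection of a composite baryon from a confining phase boundary by using only the direction of the force and relativistic kinematics. In the models defined in Section 2, the thermal baryon number penetrability lies between $0.45$ and $1$ for $T\ge94$ MeV. For elastic reflection it is at least $0.73$, and the elastic limit is attained by a sharp step.

Within these models the penetrability is therefore known to about a factor of two, whereas earlier flux tube estimates ranged from $10^{-3}$ to $0.1$. The large value which Jedamzik and Fuller suggested by analogy follows here from the dynamics. A scenario which requires $\langle\Sigma_h\rangle\ll1$ must appeal to a repulsive surface or to effects of the thermal medium, since the rearrangement of quarks into baryons does not by itself produce such a suppression.
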